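\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lk}{\mathrm{Lk}^\infty}

\begin{document}
\title[Morse inequalities at infinity]{Morse inequalities at infinity for definable functions, and their converse for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuous definable function $f$ on a closed definable set, we prove Morse inequalities whose terms at infinity are read on the links at infinity of the sets $\{f\le\alpha\}$. They refine Dutertre's generalization of S\k{e}kalski's formula. We then show that they cannot be improved: on $\R^n$, $n\ge2$, every solution allowed by the dimension comes from a polynomial. More precisely, we determine all barcodes of surjective Morse polynomials, and of Morse polynomials that are proper near their minimum. For $n\ge 3$, Dutertre's formula and one congruence are the only relations between the critical points of a Morse polynomial and the Euler characteristics of these links.
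\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^2\to\R$ be a polynomial whose critical set is finite. S\k{e}kalski [Se] computed the degree of $\nabla f$ at infinity from the numbers of branches at infinity of the fibres of $f$. His formula has recently been used in the study of the real Jacobian problem [BFGO].

Dutertre [Dut, Theorem 3.16] extended it to a $C^2$ semi-algebraic function $f$ with finitely many stratified critical points $p_i$ on a closed semi-algebraic set $X\subset\R^n$. Put $X_\alpha=X\cap\{f\le\alpha\}$, and let $\ell(\alpha)$ be the Euler characteristic of the link at infinity $\Lk(X_\alpha)$. His theorem reads:
\begin{equation}\label{dut}
\chi(X)=\sum_i \mathrm{ind}(f,X,p_i)+\ell(-\infty)+\sum_{c\in\R}\big(\ell(c^+)-\ell(c)\big).
\end{equation}
Dutertre and Moya P\'erez [DMP] later treated non-compact critical sets, by attaching a global index to each critical value. These results are identities between Euler characteristics. In this paper we lift (\ref{dut}) to homology and determine which of the resulting data occur for polynomials.

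In Section 3, $X$ is a closed set and $f:X\to\R$ is any continuous function, both definable in an o-minimal structure. We set:
$$m_k=\sum_{c\in\R}\dim H_k\big(X_c,X\cap\{f<c\}\big),$$
$$\lambda_k=\dim H_k\big(\Lk(X_{-1/\varepsilon})\big)+\sum_{c\in\R}\dim H_k\big(\Lk(X_{c+\varepsilon}),\Lk(X_c)\big),$$
with $0<\varepsilon\ll1$ in each term. For a Morse function, $m_k$ is the number of critical points of index $k$. We show that these two numbers count the two kinds of endpoints in the barcode of the filtration $(X_\alpha)$ (Theorem 3.2). It follows that (Corollary 3.3):
\begin{equation}\label{morse}
\sum_k(m_k+\lambda_k)T^k=\sum_k b_k(X)T^k+(1+T)Q(T),\qquad Q\in\mathbb{N}[T].
\end{equation}
Formula (\ref{dut}) is the case $T=-1$. The other coefficients carry new information. For instance, if $X=\R^4$ and $(\lambda_0,\ldots,\lambda_3)=(2,0,0,1)$, then (\ref{dut}) only says that $\nabla f$ has degree $0$ at infinity, whereas (\ref{morse}) forces $m_1\ge1$ and $m_2+m_4\ge1$.

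Section 4 contains our main results, which are converses for polynomials on $\R^n$, $n\ge2$. We list all the barcodes of surjective Morse polynomials (Theorem 4.2), and all those of Morse polynomials that are proper near their minimum (Theorem 4.3). We deduce that nonnegative integers $m_k,\lambda_k$, $0\le k\le n$, are attached to some Morse polynomial \emph{if and only if} they satisfy (\ref{morse}) and $\lambda_n=0$ (Theorem 4.4).

In Section 5 we prove the converse of (\ref{dut}) itself on $\R^n$, $n\ge3$. The values and indices of the critical points, and the whole function $\ell$, can be prescribed subject only to (\ref{dut}) and to $\ell(c^+)\equiv\ell(c^-)\bmod 2$ (Theorem 5.2). We end with the cases that remain open.

The model for (\ref{morse}) is Morse theory on manifolds with boundary [MV, Bra]. The fact that the contributions from infinity occur just above a value is already used in [Dut]. Barcodes go back to Barannikov [Ba], and Basu and Karisani [BK] defined them, with open endpoints allowed, for non-proper semi-algebraic functions. Another approach to non-proper functions, by perturbation on a compactification, is developed in [DM]. Our constructions combine one-parameter families in the manner of Cerf [Ce], the classical device of adding a high power to a polynomial approximation, and the birational substitution behind Broughton's example [Bro]. Particular plane polynomials with many extrema and no other critical point can be found in [Dur].

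Throughout, homology has coefficients in a field $\K$, $\tilde\chi=\chi-1$, and $\chi_c$ is the Euler characteristic with compact supports. Definable means definable in a fixed o-minimal expansion of the real field, for example semi-algebraic. We use triangulation and Hardt's triviality theorem [vdD, Chapters 8 and 9]. We write $B_R$ and $S_R$ for the closed ball and the sphere of radius $R$ about $0$. For closed definable sets $Z\subset Y$, the pair $(\Lk(Y),\Lk(Z))$ is $(Y\cap S_R,Z\cap S_R)$ with $R\gg1$. A \emph{Morse polynomial} is a real polynomial whose real critical points are all non-degenerate.

\section{Some lemmas}

The first lemma is used in Section 3 and the other three in Section 4.

\begin{lemma}
Let $f$ be a continuous definable function on a closed definable set $X$, definably trivial over $]\alpha,\beta]$, where $-\infty\le\alpha<\beta<+\infty$ and $X_{-\infty}=\emptyset$. Then inclusion induces an isomorphism:
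$$H_*\big(\Lk(X_\beta),\Lk(X_\alpha)\big)\cong H_*(X_\beta,X_\alpha).$$
\end{lemma}
{\it Proof.} The locally compact set $W=X_\beta\setminus X_\alpha$ is the product of a fibre and a half-open interval, so its Borel--Moore homology vanishes. For $R\gg1$, put $A=X_\beta\cap B_R$, $A'=X_\alpha\cap B_R$ and $L=X_\beta\cap S_R$. By Hardt's theorem applied to the norm, $(A,A')$ is a deformation retract of $(X_\beta,X_\alpha)$, and $W$ is homeomorphic to $A\setminus(A'\cup L)$. Hence $H_*(A,A'\cup L)=0$, and:
$$H_*(L,L\cap A')\cong H_*(A'\cup L,A')\cong H_*(A,A').\eqno\Box$$

\begin{lemma}
Let $\Psi(t,y)$ be a polynomial and let $J_1,\ldots,J_N$ be disjoint compact intervals. Assume that $\partial_t\Psi\ne0$ unless $y$ is interior to some $J_i$. Let $q_1(y),\ldots,q_{n-2}(y)$ be polynomials without zeros on the $J_i$, exactly $r_i$ of them being negative on $J_i$, and put:
$$f(t,y,z)=\Psi(t,y)+\sum_l q_l(y)z_l^2 .$$
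Then $f$ is surjective, and its critical points are those of $\Psi$, with $z=0$. Over $J_i$, non-degeneracy is preserved and the index increases by $r_i$. Moreover, naturally in $\alpha$:
$$\tilde H_k(\{f\le\alpha\})\cong\bigoplus_i\tilde H_{k-r_i}\big(\{\Psi\le\alpha\}\cap(\R\times J_i)\big).$$
\end{lemma}
{\it Proof.} The claims on critical points are immediate. If $y$ is interior to no $J_i$, then $\Psi(\cdot,y)$ is a diffeomorphism of $\R$. Over an interval of such values $(f,y,z)$ is a coordinate system, so $f$ is surjective and $\{f\le\alpha\}$ is contractible there. By Mayer--Vietoris, we may work over a single $J_i$.

Put $Y=\R\times J_i$, $Y_\alpha=Y\cap\{\Psi\le\alpha\}$ and $r=r_i$. After rescaling $z$, we have $f=\Psi+|z_+|^2-|z_-|^2$ with $z_-\in\R^r$, and $\{f\le\alpha\}$ retracts by deformation onto its part where $z_+=0$. This part is also a deformation retract of $(Y_\alpha\times\R^r)\cup(Y\times(\R^r\setminus0))$: move $z_-$ radially outwards until $|z_-|^2\ge\Psi-\alpha$. Since $Y$ is contractible, the K\"unneth formula for $(Y,Y_\alpha)\times(\R^r,\R^r\setminus0)$ gives the result. $\hfill\Box$

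\medskip
The next lemma extends a family of functions of one variable, with prescribed critical values, and then cancels its critical points.

\begin{lemma}
Let $g(u,y)$ be smooth on $\R\times]0,\varepsilon[$, $\varepsilon<1$. Assume that each $g(\cdot,y)$ has exactly $2p$ critical points $u_1(y)<\cdots<u_{2p}(y)$, all non-degenerate, the first being a maximum. Let $w_1>w_2<w_3>\cdots$ be smooth functions on $]0,1]$ with $w_i(y)=g(u_i(y),y)$ near $0$. Assume that $w'_{2i-1}(1)$ and $w'_{2i}(1)$ have the same sign $\sigma_i=\pm1$, with $\sigma_1\le\cdots\le\sigma_p$. Then there is a smooth function $\varphi$ on $\R\times]0,+\infty[$ such that:
\begin{itemize}
\item[(i)] $\varphi=g$ for $y$ near $0$, $\varphi=u$ for $y\ge2$, and $\varphi=\rho g+(1-\rho)u$ for $|u|\gg1$, where $\rho(y)$ is a cut-off function equal to $1$ near $0$;
\item[(ii)] the critical points of $\varphi$ correspond bijectively to the pairs $(i,y)$ with $w_i'(y)=0$. Such a point has ordinate $y$ and value $w_i(y)$. It is non-degenerate if $w_i''(y)\neq0$, and its index is then the number of negative terms in $\big((-1)^i,w_i''(y)\big)$.
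\end{itemize}
\end{lemma}
{\it Proof.} Extend the $w_i$, and the germs at $0$ of the $u_i$, a little beyond $1$, keeping all the inequalities. For fixed $y$, consider the functions of $u$ whose critical points are exactly the $u_i(y)$, are non-degenerate, and have values $w_i(y)$. They form a convex set, which contains functions equal to $u$ for $|u|\gg1$. Such a function extends to a smooth family for nearby $y$: move its critical points by a compactly supported isotopy, and adjust its values by bump functions constant near these points. Glue these local families and $g$ by a partition of unity in $y$. We obtain a function $h$ with the required form near $y=0$ and for $|u|\gg1$. It satisfies (ii), by the Morse lemma with a parameter.

Since the $\sigma_i$ are nondecreasing, there is a function $h^*(u)$ with positive derivative, equal to $u$ for $|u|\gg1$, such that $\sigma_i(h^*-h)>0$ on $I_i(y)=[u_{2i-1}(y),u_{2i}(y)]$ for $y$ near $1$. Let $\theta_0$ be a smooth step from $0$ to $1$ on $[0,1]$, with $\theta_0'>0$ on $]0,1[$. For $\eta>0$ small, put $\theta(y)=\theta_0((y-1)/\eta)$ and $\varphi=(1-\theta)h+\theta h^*$.

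For $1\le y\le1+\eta$, a zero of $\partial_u\varphi$ lies in some $I_i(y)$, where:
$$\sigma_i\partial_y\varphi=(1-\theta)\,\sigma_i\partial_yh+\theta'\,\sigma_i(h^*-h).$$
The second term is nonnegative. There is $\kappa>0$, independent of $\eta$, with the following two properties. If $\theta\le\kappa$, the zero is so close to an endpoint of $I_i(y)$ that the first term is positive. If $\theta\ge1-\kappa$, there is no zero. In the remaining range $\theta'\ge\mathrm{const}/\eta$, so the second term dominates when $\eta$ is small. Thus no critical point is created. Finally, join $h^*$ to $u$ by convex combinations for $1+\eta\le y\le2$. $\hfill\Box$

\begin{lemma}
{\rm (1)} Let $W(u,y)$ be smooth on $\R^2$, with $\partial_uW$ of polynomial growth. There are polynomials $E$ such that $E-W$ is arbitrarily $C^4$-small on a given ball $B_R$ and $\partial_u(E-W)\ge0$ on $\R^2$.

{\rm (2)} Let $G(x,y)$ be smooth on $\R^{n-1}\times\R$ and satisfy:
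$$\langle x,\nabla_xG\rangle>0\ \hbox{ for }|x|\ge R,\qquad y\,\partial_yG>0\ \hbox{ for }|y|\ge R.$$
Let $p_1,\ldots,p_s$ be interior points of $K=\{|x|\le R,\,|y|\le R\}$. There are polynomials, arbitrarily $C^3$-close to $G$ on $K$ and with the same $3$-jets at the $p_i$, which satisfy the same inequalities and tend to $+\infty$ at infinity.
\end{lemma}
{\it Proof.} (1) Take $\epsilon>0$ small and a polynomial $E_0$ so close to $W+\epsilon u$ on $B_{3R}$ that $\partial_u(E_0-W)>0$ there. Add $u\big((u^2+y^2)/4R^2\big)^N$. This term tends to $0$ in $C^4(B_R)$ as $N\to\infty$. Its $u$-derivative is at least $\big((u^2+y^2)/4R^2\big)^N$, which exceeds $|\partial_u(E_0-W)|$ outside $B_{3R}$ for $N\gg1$.

(2) Approximate $G$ on $B_{4R}$ by a polynomial with the right jets, and add $(|p|^2/9R^2)^N\prod_i|p-p_i|^4$, where $p=(x,y)$. This term tends to $0$ in $C^3(K)$ and satisfies both inequalities. For $N\gg1$ it dominates outside $B_{4R}$, in value and in each inequality. $\hfill\Box$

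\section{Topology of definable functions}

Let $X\subset\R^n$ be closed and definable, and let $f:X\to\R$ be continuous and definable. Put $X_{<c}=X\cap\{f<c\}$. By Hardt's theorem, $f$ is trivial over each component of the complement of a finite set $\Sigma\subset\R$. Given $c$, we always take $\varepsilon>0$ with $[c-\varepsilon,c+\varepsilon]\cap\Sigma\subset\{c\}$.

\begin{definition}
For $c\in\R$ we set:
$$C_k(c)=H_k(X_c,X_{<c}),\qquad C^\infty_k(c)=H_k\big(\Lk(X_{c+\varepsilon}),\Lk(X_c)\big).$$
We also set $C_k^\infty(-\infty)=H_k(\Lk(X_\alpha))$ for $\alpha\ll0$, and:
$$m_k=\sum_{c\in\R}\dim C_k(c),\qquad\lambda_k=\sum_{c\in\R\cup\{-\infty\}}\dim C_k^\infty(c).$$
\end{definition}

The map $H_k(X_\alpha)\to H_k(X_\beta)$ is bijective when $[\alpha,\beta]$ misses $\Sigma$. So these spaces form a finite-dimensional representation of a finite linear quiver, with one vertex for each point of $\Sigma$ and one for each component of $\R\setminus\Sigma$. Such a representation is, in a unique way, a direct sum of representations equal to $\K$ on an interval $I\subset\R$ and to $0$ elsewhere [Ga]. The pairs $(k,I)$ are the \emph{bars} of $f$, of \emph{degree} $k$. Counted with multiplicity, they form its \emph{barcode}.

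Let $I$ have endpoints $a\le b$. We say that $a$ is \emph{critical} if $a\in I$, and \emph{asymptotic} otherwise; this includes $a=-\infty$. If $b<+\infty$, we say that $b$ is \emph{critical} if $b\notin I$, and \emph{asymptotic} otherwise. In a bar of degree $k$, the left endpoint has \emph{index} $k$ and the right endpoint has index $k+1$.

\begin{theorem}
Inclusions induce isomorphisms $C^\infty_k(c)\cong H_k(X_{c+\varepsilon},X_c)$ and $C_k^\infty(-\infty)\cong H_k(X_\alpha)$, $\alpha\ll0$. The number of critical endpoints of index $k$ at $c$ is $\dim C_k(c)$, and the number of asymptotic endpoints of index $k$ at $c$ is $\dim C^\infty_k(c)$.
\end{theorem}
{\it Proof.} The isomorphisms are given by Lemma 2.1. They show that the groups $C_k^\infty$ are well defined, and they settle the case $c=-\infty$.

For $\alpha<\beta$, the exact sequence of the pair shows that $\dim H_k(X_\beta,X_\alpha)$ is the number of bars of degree $k$ containing $\beta$ but not $\alpha$, plus the number of bars of degree $k-1$ containing $\alpha$ but not $\beta$. Taking $(\alpha,\beta)=(c,c+\varepsilon)$ counts the asymptotic endpoints at $c$. Taking $(\alpha,\beta)=(c-\varepsilon,c)$ counts the critical ones, and $X_{c-\varepsilon}$ is a deformation retract of $X_{<c}$. $\hfill\Box$

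\begin{corollary}
Relation {\rm(\ref{morse})} holds. The coefficient of $T^k$ in $Q$ is the number of bars of degree $k$ that are bounded above.
\end{corollary}
{\it Proof.} A bar bounded above contributes $T^k+T^{k+1}$ to the left side. There are $b_k(X)$ other bars of degree $k$, since $X_\alpha$ is a deformation retract of $X$ for $\alpha\gg0$, and each contributes $T^k$. $\hfill\Box$

\begin{proposition}
Assume that $X$ is semi-algebraic and Whitney stratified, and that $f$ is the restriction of a $C^2$ semi-algebraic function, with finitely many stratified critical points $p_i$. Let $F_p$ be the intersection of $X\cap\{f=f(p)-\delta\}$ with the ball of radius $r$ about $p$, $0<\delta\ll r\ll1$. Then:
$$C_k(c)\cong\bigoplus_{f(p_i)=c}\tilde H_{k-1}(F_{p_i}),$$
where $\tilde H_{-1}(\emptyset)=\K$. Moreover, no bar is reduced to a point.
\end{proposition}
{\it Proof.} For $U$ open in $X_c$, the group $H^*(U,U\cap X_{<c})$ is the hypercohomology on $U$ of the complex $R\Gamma_{\{f=c\}}(\K_{X_c})$. The stalk cohomology of this complex at $p\in f^{-1}(c)$ is $\tilde H^{*-1}(F_p)$, and it vanishes if $p$ is not critical (see [Sc, Chapters 1 and 5]). The complex thus has finite support, and $U=X_c$ gives the formula.

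For $U=X_c\setminus\{p_i: f(p_i)=c\}$ we get $H_*(U,X_{<c})=0$. By Theorem 3.2, a class of $H_k(X_c)$ that vanishes in $X_{c+\varepsilon}$ comes from $\Lk(X_c)\subset U$, hence from $X_{<c}$. So $\{c\}$ is not a bar. $\hfill\Box$

\medskip
By definition $\mathrm{ind}(f,X,p)=1-\chi(F_p)$. The Euler characteristics of $C^\infty_*(c)$ and $C_*^\infty(-\infty)$ are $\ell(c^+)-\ell(c)$ and $\ell(-\infty)$. Hence (\ref{morse}) gives (\ref{dut}) at $T=-1$.

\section{Case of polynomials on $\R^n$}

From now on $X=\R^n$, $n\ge2$. By Theorem 3.2 and Proposition 3.4, the critical points of a Morse polynomial correspond to the critical endpoints of its barcode, with the same values and indices.

\begin{definition}
A bar $(k,I)$ with endpoints $a,b$ is admissible if $0\le k\le n-1$ and $-\infty\le a<b<+\infty$, and if, when $k=n-1$, $a$ is finite and $b$ is critical.
\end{definition}

\begin{theorem}
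The barcodes of surjective Morse polynomials on $\R^n$ are exactly those consisting of $(0,\R)$ and finitely many admissible bars.
\end{theorem}

We say that $f$ is \emph{proper near its minimum} if $X_\alpha$ is compact for some $\alpha>\inf f$.

\begin{theorem}
The barcodes of Morse polynomials on $\R^n$ that are proper near their minimum $a_0$ are exactly those consisting of $(0,[a_0,+\infty[)$ and finitely many admissible bars $(k,I)$, each satisfying either $\inf I>a_0$, or $k=0$ and $\min I=a_0$.
\end{theorem}

The two proofs share the following tools.

\medskip
\emph{Cells.} Let $g$ be smooth and semi-algebraic on $\R^d\times J$, where $J$ is an interval. Let $J_\delta$ be obtained from $J$ by deleting the points at distance less than $\delta$ from its finite open ends, and assume that $g$ is proper over each $J_\delta$. For fixed $\alpha<\beta$ and small $\delta$, Hardt's theorem shows that the pair $(\{g\le\beta\},\{g\le\alpha\})$ retracts by deformation onto its part over $J_\delta$.

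Over $J_\delta$ we apply Morse theory with boundary [Bra]; all the critical points concerned will be non-degenerate. One $k$-cell is attached at each interior critical point of index $k$, and at each critical point of index $k$ of the restriction to the boundary where $g$ increases inwards. The other boundary critical points have no effect. We call these the \emph{cells} of $g$ over $J$.

\medskip
\emph{Profiles.} Let $(k,I)$ be an admissible bar with finite endpoints $a<b$. Write $k=k_0+r$, where $(k_0,r)=(0,k)$ if $k\le n-2$ and $(k_0,r)=(1,n-2)$ if $k=n-1$. Put $\eta=(b-a)/4$. We say that a function $w(v)$ \emph{starts at} the endpoint $c$ in the following two situations:
\begin{itemize}
\item $c$ is asymptotic, $w(0)=c$ and $w'(0)=1$;
\item $c$ is critical, $w(0)=c+\eta$, $w'(0)=0$, and for $v>0$ the function $w$ first decreases to a non-degenerate minimum of value $c$.
\end{itemize}
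A \emph{profile} of the bar is a pair of smooth functions $w^-<w^+$ on $[-1,1]$, with negative second derivative at $0$ and positive derivative on $[-1,0[$, which behave as follows on $[0,1]$.
\begin{itemize}
\item If $k_0=0$, then $w^-$ starts at $a$, $w^+$ starts at $b$, and both increase afterwards.
\item If $k_0=1$, then $w^+$ starts at $a$, increases to a non-degenerate maximum of value $b$, and then decreases, staying above $a$. The function $w^-$ has value $a-\eta$ and derivative $0$ at $0$, and decreases.
\end{itemize}
We require that the derivatives have no other zeros in $]0,1]$, and that the extrema listed occur at distinct points of $]0,1[$. The numbers $m=w^-(0)<M=w^+(0)$ and $e^\pm=(w^\pm)'(0)\in\{0,1\}$ depend only on the bar. Any two germs at $0$ with these values and derivatives, and with negative second derivatives, extend to a profile.

\medskip
{\it Proof of Theorem 4.2.} Let $f$ be a surjective Morse polynomial. Since $\R^n$ is contractible and no $X_\alpha$ is empty, the only bar unbounded above is $(0,\R)$. The other bars have degree at most $n-1$, and they are not points by Proposition 3.4. Links lie in a sphere of dimension $n-1$, so no asymptotic endpoint has index $n$. A bar of degree $n-1$ starting at $-\infty$ would force $\Lk(X_\alpha)$ to be the whole sphere for $\alpha\ll0$, and $f$ would be bounded above. Hence these bars are admissible.

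Conversely, fix finitely many admissible bars. We realize each of them in its own strip of the plane and then apply Lemma 2.2.

\smallskip
\emph{Step 1: a smooth model for the bounded bars.} Number the bounded bars from $1$ to $N$. Put $y_j=5j$ and $D(y)=\prod_j(y-y_j)^4$, and call the lines $y=y_j$ \emph{walls}. For the $j$-th bar, put $v=y-y_j$ and:
$$P(s,v)=m+(M-m)(s^2-1)^2+vP_1(s)-\gamma v^2,\qquad g_j=u\,P\Big(\frac{u-1}{v},v\Big),$$
where $\deg P_1\le2$ and $\gamma\in\R$. Then $G_j=Dg_j$ is a polynomial in $(u,y)$ of degree $5$ in $u$, and:
$$G_j(0,y)=0,\quad G_j(u,y_j)=\kappa_ju(u-1)^4,\quad \partial_uG_j(u,y_j)=\kappa_j(u-1)^3(5u-1),$$
with $\kappa_j>0$.

For small $v\ne0$, the function $g_j(\cdot,y)$ has four critical points, all non-degenerate. One is a maximum near $u=1/5$. Its value has a pole of order $4$ and tends to $+\infty$ at the wall, so it decreases with $|v|$. To find the others, use $s=(u-1)/v$. Then $g_j=(1+vs)P(s,v)$ is analytic across $v=0$, with critical points in $s$ near $-1,0,1$. Their values $W_{-1},W_0,W_1$ are analytic in $v$ and equal $m,M,m$ at $v=0$. Moreover:
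$$W_i'(0)=iP(i,0)+P_1(i),\qquad W_i''(0)=-2\gamma+(\hbox{terms independent of }\gamma).$$
Choose $P_1$ so that the three first derivatives are $0,e^+,e^-$, and then $\gamma$ so that the second derivatives are negative.

Extend $(W_1,W_0)$ to a profile $(w^-,w^+)$. Extend the two other critical values to $0<|v|\le1$, with negative derivative with respect to $|v|$, keeping the alternating inequalities. Lemma 2.3 applies on the side $v>0$ with $\sigma_1=-1$. It applies on the side $v<0$, in the variable $-v$, with $\sigma_1=\sigma_2=-1$.

We obtain a smooth function $\varphi$ off the walls, equal to $g_j$ near the $j$-th wall and to $u$ for $y$ outside the intervals $J_j=[y_j-2,y_j+2]$. Its critical points are non-degenerate, have distinct ordinates, and correspond to the critical endpoints of the bounded bars. The function $G=D\varphi$ is smooth on $\R^2$, its derivative $\partial_uG$ has polynomial growth, and $\{\partial_uG\le0\}$ is compact.

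\smallskip
\emph{Step 2: approximation.} By the Chinese remainder theorem, there is a polynomial $S$ with $S\equiv G_j\bmod (y-y_j)^8$ for all $j$. Apply Lemma 2.4(1) to the smooth function $(G-S)/D^2$. We get a polynomial:
$$F=S+D^2E=G+D^2V,$$
where $V$ is $C^4$-small on a large ball and $\partial_uV\ge0$. Thus $\partial_uF\ge\partial_uG$ everywhere, and the zeros of $\partial_uF$ stay in a fixed compact set.

The description near the walls remains valid for $F/D$ on a range $0<|v|\le\varepsilon_1$ independent of the small function $V$. Indeed, $\partial_uF(\cdot,y)$ is $C^3$-close to $\kappa_j(u-1)^3(5u-1)$ on a fixed interval containing its zeros. So it has one simple zero near $1/5$, at most three zeros near $1$ by Rolle's theorem, and no others. The critical value at the first zero still has a pole of order $4$. In the coordinate $s$ the perturbation is $D(y)V(1+vs,y)$, so the three other critical points persist, and the derivatives $W_i'$ change by $O(v^3)$. They keep their signs, because $|W_i'(v)|\ge\mathrm{const}\,|v|$. In particular $F/D$ has no critical point in this range.

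Elsewhere, by compactness, $F/D$ has exactly one critical point near each critical point of $\varphi$, of the same index, and no others. We correct the critical values by adding a polynomial $e(y)$ to $V$, chosen so that $De$ takes the required small values, with zero derivative, at the ordinates of these points. By Hermite interpolation $e$ has bounded degree and small coefficients, and $\partial_uV$ is unchanged. So all of the above still holds, and the critical values are now exact.

The polynomial $F(0,y)$ is divisible by $D$. Therefore:
$$\Phi(t,y)=\frac{F(D(y)t,y)}{D(y)}$$
is a polynomial. Off the walls it is $F/D$ in the coordinate $t=u/D$. We have $\partial_t\Phi=\partial_uF(Dt,y)$, which is positive on the walls and when $y$ is interior to no $J_j$.

\smallskip
\emph{Step 3: the barcode of $\Phi$ over $J_j$.} Fix $\alpha$ and put $\Omega=\{|v|<\epsilon,\ Dt<1/10\}$. For small $\epsilon$, we have $\partial_t\Phi>0$ on $\Omega$ and $\Phi>\alpha$ on the curves $Dt=1/10$ bounding it. Hence $\{\Phi\le\alpha\}\cap\Omega$ is the region under a graph. It is contractible, and so are its parts in $v>0$ and in $v<0$. By Mayer--Vietoris, the reduced homology of $\{\Phi\le\alpha\}$ over $J_j$ is the direct sum of those over $-2\le v<0$ and over $0<v\le2$, naturally in $\alpha$.

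On each truncated half-strip $\delta\le\pm v\le2$, the function $\Phi$ is proper, and its very low and very high sublevel sets are contractible. On the side $v<0$ there is no cell, since there is no critical point and the four critical values of $\Phi(\cdot,y)$ decrease away from the wall. This side contributes nothing.

On the side $v>0$ the profile gives exactly two cells, of dimensions $k_0$ and $k_0+1$, at levels $a_\delta<b_\delta$. They must cancel, so the reduced homology of the truncation consists of the single bar $(k_0,[a_\delta,b_\delta[)$. If $a$ is critical, then $a_\delta=a$. If $a$ is asymptotic, then $a_\delta$ decreases strictly to $a$ as $\delta\to0$. The same holds for $b$. Thus $\alpha\in[a_\delta,b_\delta[$ for all small $\delta$ if and only if $\alpha\in I$. The reduced homology over $J_j$ therefore consists of the single bar $(k_0,I)$.

\smallskip
\emph{Step 4: the bars starting at $-\infty$.} Give these bars the numbers $j>N$, and define $y_j$ and $J_j$ as before. They have degree $k\le n-2$, and we put $(k_0,r)=(0,k)$. Let $B(y)$ be a polynomial whose real zeros are these $y_j$. We take the zero simple if the right endpoint $b$ of the bar is critical, and double if it is asymptotic. By interpolation, choose a polynomial $C(y)$ such that $y\mapsto\Phi(C(y),y)$ has value $b$ and derivative $1$ at $y_j$. Put:
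$$\Psi(t,y)=\Phi\big(B(y)t+C(y),y\big).$$
Off the zeros of $B$ this is a change of coordinates, so nothing changes over $J_1,\ldots,J_N$.

Let $j>N$. On the line $y=y_j$ we have $\Psi=b$ and $\partial_y\Psi=1+\mu B'(y_j)t$, with $\mu>0$. So over $J_j$ there is one non-degenerate saddle if the zero is simple, and no critical point if it is double. Over $J_j$ we also have:
$$\{\Psi\le\alpha\}=\{B(y)t\le h_\alpha(y)\},$$
where $h_\alpha$ is smooth, $h_\alpha(y_j)$ has the sign of $\alpha-b$, and $h_b'(y_j)\ne0$.

For $\alpha<b$, this set has two contractible components, one on each side of $y_j$. For $\alpha>b$, it has convex fibres over $J_j$ and a continuous section, so it is contractible. For $\alpha=b$ and a simple zero, it is contractible for the same reason, with the section $h_b/B$. For $\alpha=b$ and a double zero, the fibres on the side $h_b<0$ escape to infinity as $y\to y_j$, and there remain two contractible components. The reduced homology is thus given by the bar $(0,]-\infty,b[)$ for a simple zero and by $(0,]-\infty,b])$ for a double zero.

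Lemma 2.2, applied to $\Psi$ with the integers $r$ attached to the bars, now gives the required polynomial. $\hfill\Box$

\medskip
{\it Proof of Theorem 4.3.} Necessity is proved as before, with one addition: $C^\infty_*(a_0)=0$, and the critical points of value $a_0$ have index $0$.

For the converse, choose $a_1>a_0$ smaller than all endpoints other than $a_0$. In the bounded bars, temporarily replace the endpoint $a_0$ by $a_1$. Define $N$, $y_j$, $v$ and $D$ as above, and put $y_0=5(N+1)$.

\smallskip
\emph{Step 1: a smooth model.} For the $j$-th bar, take a function $h(u)$, equal to $u$ for $|u|\gg1$, whose only critical points are a non-degenerate maximum of value $M$ and a non-degenerate minimum of value $m$. Take $h_1,h_2$ with compact support, such that $h_1=e^\pm$ and $h_2=1$ near these two points. Apply Lemma 2.3 to $h+vh_1-v^2h_2$ on both sides of $v=0$, using a profile. This gives a smooth function $\varphi_j$ on $\R^2$, equal to $u$ outside a compact subset of $\{|v|\le2\}$.

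Let $q_j$ be a non-degenerate quadratic form of index $r$ on $\R^{n-2}$, and let $\zeta(z)$ be a bump function equal to $1$ near $0$. After multiplying $q_j$ by a large constant, the function:
$$\Phi_j(u,y,z)=u+q_j(z)+\zeta(z)\big(\varphi_j(u,y)-u\big)$$
satisfies $\nabla_z\Phi_j\ne0$ for $z\ne0$. It equals $u+q_j$ outside a compact set $K_j\subset\{|v|\le2\}$.

Write $x=(x_1,z)\in\R^{n-1}$ and $G_0=|x|^2+(y-y_0)^2-A$. On $\{x_1>0\}$, the functions $u=G_0-q_j(z)$, $y$ and $z$ form a chart. For $A\gg1$ its image contains $K_j$. Replace $G_0$ by $\Phi_j$ on each $K_j$. Compose the result with an increasing diffeomorphism of $\R$ which is the identity on $[a_1,+\infty[$ and sends $-A$ to $a_0$. Finally, for each modified bar, lower the corresponding minimum from $a_1$ to $a_0$ inside a small Morse chart. Call the resulting function $G$.

The critical points of $G$ are non-degenerate. Off the walls $y=y_j$, they are the minimum $(0,y_0)$ and one point for each critical endpoint of a bounded bar. The restriction of $G$ to the $j$-th wall has three critical points, all non-degenerate. Two come from $\varphi_j$. The third is $x=0$, where $\partial_yG<0$. For $A\gg1$ its value $c_j$ lies in $]a_0,a_1[$ and is the minimum of $G$ on the wall.

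\smallskip
\emph{Step 2: approximation.} Apply Lemma 2.4(2) with all these points, and let $F$ be the resulting polynomial. Then $F$, its restrictions to the walls and its restriction to the line $x=0$ have the same critical points as for $G$, with the same $3$-jets. Put:
$$f(t,y)=F(D(y)t,y),\qquad t\in\R^{n-1}.$$
On the $j$-th wall, $f=c_j$ and $\partial_yf<0$. Off the walls, $f$ is $F$ in other coordinates. Hence $f$ is a Morse polynomial, proper near its minimum $a_0$.

\smallskip
\emph{Step 3: the barcode.} For $\alpha\ge a_0$, the set $T_\alpha=X_\alpha\cap\{t=0\}$ is an interval, so $\tilde H_*(X_\alpha)=H_*(X_\alpha,T_\alpha)$. If $\alpha<c_j$, the $j$-th wall misses $X_\alpha$. If $\alpha>c_j$, then $X_\alpha$ contains its neighborhood $\{|v|<\epsilon,\,|Dt|<\epsilon\}$ for small $\epsilon$. This neighborhood, its two halves and their intersections with $T_\alpha$ are contractible. Hence, if $\alpha$ differs from all $c_j$, Mayer--Vietoris gives:
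$$\tilde H_*(X_\alpha)\cong\bigoplus_U H_*(X_\alpha\cap U,T_\alpha\cap U),$$
where $U$ runs over the components of the complement of the walls.

Each $U$ has a $0$-cell which creates the component containing $T_\alpha\cap U$, and so does not affect these relative groups. It comes from the point $x=0$ of the right wall of $U$, or from $(0,y_0)$ for the last component. The right wall gives no other cell, because $w^\pm$ increase on $[-1,0[$. If $U$ has the $j$-th wall on its left, there are exactly two further cells. They have dimensions $k$ and $k+1$, and lie at levels $a_\delta,b_\delta$ which behave as in the previous proof. They cancel, since $U$ is contractible, and they produce the $j$-th bar.

Finally, $f$ has no critical point of value $c_j$. By Proposition 3.4, the inclusion $X_{<c_j}\subset X_{c_j}$ is an isomorphism in homology, so the barcode is the prescribed one. $\hfill\Box$

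\begin{theorem}
Let $m_0,\ldots,m_n,\lambda_0,\ldots,\lambda_n$ be nonnegative integers. They are the numbers of Definition 3.1 for some Morse polynomial on $\R^n$ if and only if $\lambda_n=0$ and:
$$\sum_k(m_k+\lambda_k)T^k=1+(1+T)Q(T)\quad\hbox{with }Q\in\mathbb{N}[T].$$
\end{theorem}
{\it Proof.} The conditions are necessary by Corollary 3.3 and because links have dimension at most $n-1$.

Conversely, take $m_k$ critical and $\lambda_k$ asymptotic symbols of index $k$. Set aside one symbol of index $0$, asymptotic if possible. By the relation, the others can be grouped into pairs of indices $(k,k+1)$. To each pair attach a bar of degree $k$ with endpoints $1$ and $2$, of the kinds given by the two symbols. These bars are admissible because $\lambda_n=0$. Apply Theorem 4.2 if the symbol set aside is asymptotic, and Theorem 4.3 with $a_0=0$ otherwise. Theorem 3.2 gives the desired numbers. $\hfill\Box$

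\section{Application to the Euler characteristics of the links}

For a polynomial $f$ on $\R^n$, write $\ell_f(\alpha)=\chi(\Lk(\{f\le\alpha\}))$. When $f$ has finitely many critical points, this function also determines the Euler characteristics of the links at infinity of $\{f\ge\alpha\}$ and $\{f=\alpha\}$ (see [Dut, Proposition 4.3]). The congruence below is a form of the classical fact that the Euler characteristic in a real algebraic family is generically constant modulo $2$ (see [MP]).

\begin{lemma}
If $\alpha$ is a regular value of $f$, then:
$$\ell_f(\alpha)=1+\tilde\chi(\{f\le\alpha\})+(-1)^n\tilde\chi(\{f\ge\alpha\}).$$
Moreover, $\ell_f(c^+)\equiv\ell_f(c^-)\bmod2$ for every $c\in\R$.
\end{lemma}
{\it Proof.} We have $\chi_c(\{f\le\alpha\})=\chi(\{f\le\alpha\})-\ell_f(\alpha)$. By Poincar\'e duality, $\chi_c(\{f>\alpha\})=(-1)^n\chi(\{f\ge\alpha\})$. These two numbers add up to $(-1)^n$, which gives the formula.

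Likewise $\chi_c(\{f<\alpha\})=(-1)^n\chi(\{f\le\alpha\})$, so $\ell_f(\alpha)\equiv\chi_c(\{f=\alpha\})\bmod 2$. Complex conjugation shows that this is congruent to $\chi_c$ of the complex fibre. The latter is constant outside a finite subset of $\mathbb{C}$ [Ve, Corollaire 5.1]. $\hfill\Box$

\begin{theorem}
Let $n\ge3$. Let $(c_i,k_i)$ be a finite family in $\R\times\{0,\ldots,n\}$, and let $\ell:\R\to\mathbb{Z}$ be locally constant outside a finite set. The following are equivalent.
\begin{itemize}
\item[(a)] There is a Morse polynomial $f$ on $\R^n$ with $\ell_f=\ell$, whose critical points have exactly the values and indices $(c_i,k_i)$.
\item[(b)] We have $\ell(c^+)\equiv\ell(c^-)\bmod 2$ for all $c$, and:
$$1=\sum_i(-1)^{k_i}+\ell(-\infty)+\sum_c\big(\ell(c^+)-\ell(c)\big).$$
\end{itemize}
\end{theorem}
{\it Proof.} Formula (\ref{dut}) and Lemma 5.1 show that (a) implies (b).

For the converse, we first compute the jumps:
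$$\sigma(c)=\ell_f(c^+)-\ell_f(c^-),\qquad\tau(c)=\ell_f(c^+)-\ell_f(c)$$
for the polynomial constructed in Theorem 4.2. Let $\mathbf 1_c$ be the indicator function of $\{c\}$. By Theorem 3.2, each finite asymptotic endpoint $c$ of index $k$ contributes $(-1)^k\mathbf 1_c$ to $\tau$.

Apply Lemma 2.2 to $f$ and to $-f$; for $-f$ the shifts are $n-2-r_j$. With Lemma 5.1, this gives for generic $\alpha$:
$$\ell_f(\alpha)=1+\sum_j(-1)^{r_j}\nu_j(\alpha),\qquad \nu_j(\alpha)=\tilde\chi(\{\Psi\le\alpha\})+\tilde\chi(\{\Psi\ge\alpha\}),$$
the sets being taken in the strip $\R\times J_j$. By Mayer--Vietoris, $\nu_j(\alpha)=\chi(\{\Psi=\alpha\})-1$. In the strip, this curve is smooth with two boundary points, so $\nu_j(\alpha)$ is half the number of its unbounded ends.

For a bar starting at $-\infty$, the curve is $t=h_\alpha/B$, and $\nu_j=1$. For a bounded bar, each real root of $m+(M-m)(s^2-1)^2=\alpha$ gives one end on each side of the wall, and there are no other ends. So $\nu_j$ equals $0$, $4$ and $2$ on the three intervals determined by $m$ and $M$. Consequently a bounded bar contributes $(-1)^r(4\cdot\mathbf 1_m-2\cdot\mathbf 1_M)$ to $\sigma$, and an unbounded bar contributes $0$. All these contributions depend only on the bar.

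We now choose the bars in three stages.

First, for each $i$, take $(0,[c_i,c_i+1])$ if $k_i=0$, and $(k_i-1,]c_i-1,c_i[)$ otherwise. These bars are admissible, and their critical endpoints are exactly the $(c_i,k_i)$.

Next, since $n\ge3$, the bars $(0,]m,M])$ and $(1,]m,M])$ are admissible for all $m<M$. They have no critical endpoint, and they contribute $\pm(4\cdot\mathbf 1_m-2\cdot\mathbf 1_M)$ to $\sigma$. Subtracting two such functions with the same $m$ gives any $2(\mathbf 1_c-\mathbf 1_{c'})$, and then any $2\cdot\mathbf 1_c$ is obtained. The jumps $\ell(c^+)-\ell(c^-)$ are even, and so are the contributions of the first stage. Adding such bars, we can therefore arrange that $\sigma(c)=\ell(c^+)-\ell(c^-)$ for all $c$.

Last, the bars $(0,]-\infty,c])$ and $(1,]-\infty,c])$ are admissible, have no critical endpoint, and contribute $0$ to $\sigma$ and $\mp\mathbf 1_c$ to $\tau$. Adding such bars, we arrange that $\tau(c)=\ell(c^+)-\ell(c)$ for all $c$.

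Then $\ell_f-\ell$ is constant. Comparing (\ref{dut}) with the identity in (b) shows that this constant is $0$. $\hfill\Box$

\medskip
The hypothesis $n\ge3$ cannot be removed. In the plane, links are subsets of a circle, so $\ell_f\ge0$, which does not follow from (b). We do not determine the functions $\ell_f$ for $n=2$.

Theorems 4.4 and 5.2 concern all Morse polynomials, but our description of the barcodes leaves out two classes. (The necessity argument of Theorem 4.2 applies to every Morse polynomial that is unbounded below and does not tend to $-\infty$.) The first class consists of the polynomials tending to $-\infty$, which are proper. The second consists of those with a finite infimum $a_0$ that are not proper near it. Here there is an algebraic obstruction. Since $\ell_f(a_0^-)=\ell_f(a_0)=0$, Lemma 5.1 and Theorem 3.2 show that the number of asymptotic endpoints at $a_0$ is even. For example, the barcode $\{(0,]0,+\infty[)\}$ of the semi-algebraic function $x_1+\sqrt{1+x_1^2}$ is not the barcode of a polynomial. We leave the classification for this class open.

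\end{document}
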